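\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathbb N}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\A}{\mathcal A}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Tone}{\mathsf{T_{\!1}S}}
\newcommand{\Haus}{\mathsf{T_{\!2}S}}
\newcommand{\Zero}{\mathsf{T_{\!z}S}}
\newcommand{\sk}{\mathrm{sk}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Categorically closed semigroups without commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
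Let $\C$ be a class of $T_1$ topological semigroups that includes the zero-dimensional ones. Banakh and Bardyla proved that a commutative semigroup is $\C$-closed exactly when it is periodic, chain-finite, nonsingular and group-bounded. We remove commutativity from both halves of this theorem: the four conditions make an arbitrary semigroup $\C$-closed, and they hold in the center of every $\C$-closed semigroup. The second statement solves a problem of Banakh and Bardyla. We characterize the semigroups all of whose subsemigroups are $\C$-closed, and we give an inner characterization, independent of $\C$, of all countable $\C$-closed semigroups. For semigroups of cardinality continuum we show that closedness in $T_1$, Hausdorff and zero-dimensional topological semigroups are three different properties. We also construct an ideally $\C$-closed semigroup that is not projectively $\C$-closed. These examples answer two further questions of Banakh and Bardyla.
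\end{abstract}

\maketitle

\section{Introduction and Main Results}

A discrete group is closed in every Hausdorff topological group that contains it. A discrete semigroup, by contrast, can often be enlarged by limit points, and whether this is possible depends only on its multiplication table. This paper is about recognizing the semigroups that admit no such enlargement.

\begin{definition}
Given a class $\C$ of topological semigroups, we call a semigroup $X$ {\em $\C$-closed} if, whenever $X$ is a discrete subsemigroup of some $Y\in\C$, the set $X$ is closed in $Y$.
\end{definition}

We write $\Tone$, $\Haus$ and $\Zero$ for the classes of $T_1$, Hausdorff, and zero-dimensional Hausdorff topological semigroups. Throughout, $\C$ is any class with
$$\Zero\subseteq\C\subseteq\Tone.$$

A subset $C$ of a semigroup is a {\em chain} if $xy\in\{x,y\}$ for all $x,y\in C$. We say that a semigroup $X$ is
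\begin{itemize}
\item {\em periodic} if each element of $X$ has an idempotent power;
\item {\em chain-finite} if all chains in $X$ are finite;
\item {\em nonsingular} if no infinite set $A\subseteq X$ has a one-element product $AA$;
\item {\em group-bounded} if each subgroup of $X$ is {\em bounded}, that is, has finite exponent.
\end{itemize}
Our starting point is the following result \cite[Theorem 1.5]{BB}.

\begin{theorem}[Banakh--Bardyla]\label{t:BB}
For commutative semigroups, $\C$-closedness is equivalent to being periodic, chain-finite, nonsingular and group-bounded.
\end{theorem}

Theorem~\ref{t:BB} was simplified for unipotent semigroups in \cite{BV}. Its analogues for injective and absolute closedness, again for commutative semigroups, were found in \cite{BanT,BanI,ACS}. Less was known without commutativity. The sufficient conditions of \cite[\S4]{BB} require either a homomorphism to a chain-finite semilattice with $\C$-closed fibers, or a bounded semigroup whose idempotents form a $\C$-closed subsemigroup. The known necessary conditions concern the {\em center} $Z(X)=\{z\in X:zx=xz\text{ for all }x\in X\}$. The next theorem collects Lemmas 5.1, 5.3 and 5.4 of \cite{BB}.

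\begin{theorem}[Banakh--Bardyla]\label{t:BBZ}
Every $\Zero$-closed semigroup has a periodic, chain-finite and nonsingular center.
\end{theorem}

Whether this center is also group-bounded was asked in \cite[Problems 1.5 and 1.6]{GCCS} and again in \cite{BV}. In \cite[Theorem 1.7]{GCCS} this was confirmed under stronger closedness assumptions on $X$, and also for the largest ideal of $X$ contained in $Z(X)$.

Our main result extends both directions of Theorem~\ref{t:BB} to all semigroups.

\begin{theorem}\label{t:main}
For an arbitrary semigroup $X$, the conditions below satisfy
$$(1)\Ra(2)\Leftrightarrow(3)\Ra(4)\Ra(5).$$
\begin{enumerate}
\item $X$ is periodic, chain-finite, nonsingular and group-bounded.
\item $X$ is periodic, chain-finite, nonsingular, and its subgroups are $\C$-closed.
\item Every subsemigroup of $X$ is $\C$-closed.
\item $X$ is $\C$-closed.
\item $Z(X)$ is periodic, chain-finite, nonsingular and group-bounded.
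\end{enumerate}
\end{theorem}

For commutative $X$ the conditions (1) and (5) coincide, and we recover Theorem~\ref{t:BB}. Applying $(4)\Ra(5)$ to $X$ and $(1)\Ra(4)$ to $Z(X)$ solves the problem mentioned above.

\begin{corollary}
The center of every $\Zero$-closed semigroup is $\Tone$-closed.
\end{corollary}

\begin{remark}
In general (4) does not imply (3): the group $\IZ\rtimes\{-1,1\}$ is $\C$-closed \cite[Proposition 10]{Ban} but not periodic. Nor does (5) imply (4), as an infinite semigroup of left zeros shows.
\end{remark}

For countable semigroups we can characterize condition (4) itself. Let $X^1$ be $X$ with an identity adjoined.

\begin{definition}
An infinite subset $A$ of a semigroup $X$ is {\em tame} if for all $n\ge1$, $a_0,\dots,a_n\in X^1$ and $c\in X$ there is a cofinite set $B\subseteq A$ such that the product $a_0Ba_1\cdots Ba_n$ either equals $\{c\}$ or does not contain $c$.
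\end{definition}

\begin{theorem}\label{t:count}
A countable semigroup is $\C$-closed if and only if it has no tame subset.
\end{theorem}

The closest earlier result is \cite[Theorem 1.9]{BB2}, which characterizes $\C$-closedness for countable semigroups whose shifts are finite-to-one. The ``if'' part of Theorem~\ref{t:count} is a sequential form of \cite[Proposition 2.2]{BB2}; the converse is the new part.

Theorems~\ref{t:BB} and \ref{t:count} show that the choice of $\C$ is irrelevant for commutative and for countable semigroups. Question 9.1 of \cite{BB} asks whether some $\Zero$-closed semigroup fails to be $\Haus$-closed. The answer is affirmative.

\begin{theorem}\label{t:ex}
There are semigroups $X_1$ and $X_2$ of cardinality $\mathfrak c$ such that
\begin{enumerate}
\item $X_1$ is $\Haus$-closed but not $\Tone$-closed;
\item $X_2$ is closed in every regular Hausdorff topological semigroup containing it as a discrete subsemigroup (so it is $\Zero$-closed), but $X_2$ is not $\Haus$-closed.
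\end{enumerate}
\end{theorem}

A semigroup is {\em projectively} (resp.\ {\em ideally}) {\em $\C$-closed} if its quotients by all congruences (resp.\ its Rees quotients by all ideals, including the empty one) are $\C$-closed. Question 9.2 of \cite{BB} asks whether these two notions agree. For groups and the standard classes $\C$ they do \cite[Corollary 1.12]{BB2}. For semigroups they do not.

\begin{theorem}\label{t:ideal}
There is a countable ideally $\Tone$-closed semigroup that is not projectively $\Zero$-closed.
\end{theorem}

Sections~\ref{s:disc}--\ref{s:center} prepare the proof of Theorem~\ref{t:main}, which is given in Section~\ref{s:main}. Theorems~\ref{t:count}, \ref{t:ideal} and \ref{t:ex} are proved in Sections~\ref{s:count}, \ref{s:ideal} and \ref{s:ex}. Results of arXiv papers are quoted with their arXiv numbering.

\section{Discrete subsemigroups of topological semigroups}\label{s:disc}

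We put $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$. For a subset $U$ of a semigroup, $U^n$ is the set of products of $n$ elements of $U$.

Let $X$ be a discrete subsemigroup of $Y\in\Tone$. To decide whether $X$ is closed, we may replace $Y$ by $\overline X$. Then the points of $X$ are isolated in $Y$, and we use the following facts without comment.
\begin{itemize}
\item A continuous map into $Y$ that takes a value in $X$ at some point is constant near that point.
\item If a continuous map $g:Y\to Y$ sends a set $A$ to a finite set, then $g[\overline A]=g[A]$.
\item Each neighborhood of a point of $Y\setminus X$ contains infinitely many points of $X$.
\end{itemize}

The next two lemmas isolate arguments used in \cite[\S4]{BB}.

\begin{lemma}\label{l:group}
Every bounded group $X$ is $\Tone$-closed.
\end{lemma}

\begin{proof}
Let $X$ be dense and discrete in $Y\in\Tone$, let $x^n=e$ for all $x\in X$, and let $y\in Y$. Then $y^n=e$, so $U^n=\{e\}$ for some neighborhood $U$ of $y$. For $u,v\in U\cap X$ we get $u^{n-1}v=u^n$, whence $v=u$. Thus $U\cap X$ is a singleton and $y\in X$.
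\end{proof}

\begin{lemma}\label{l:root}
Let $X$ be a nonsingular dense discrete subsemigroup of $Y\in\Tone$. If $y\in Y\setminus X$, then $y^n\notin X$ for all $n\in\IN$.
\end{lemma}

\begin{proof}
Suppose $y^n=c\in X$. Choose a neighborhood $U$ of $y$ with $U^n=\{c\}$ and a point $u\in U\cap X$. Then $y^{n+1}=u^ny=u(u^{n-1}y)=uc\in X$. By induction $y^m\in X$ for all $m\ge n$, so there is a largest $m$ with $y^m\notin X$. As $y^{2m}\in X$, the point $y^m$ has a neighborhood $V$ with $VV=\{y^{2m}\}$. The infinite set $V\cap X$ contradicts nonsingularity.
\end{proof}

\section{A finiteness property of periodic semigroups}

The set $E(X)$ of idempotents of $X$ is ordered by $e\le f\Leftrightarrow ef=fe=e$. A linearly ordered subset of $E(X)$ is a chain. So, if $X$ is chain-finite, each nonempty subset of $E(X)$ has minimal and maximal elements. We write $H_e$ for the maximal subgroup at $e\in E(X)$. If $X$ is periodic, $\pi(x)$ denotes the unique idempotent power of $x\in X$.

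In the commutative case $\pi$ is a homomorphism, and the proof in \cite{BB} rests on this. In general $E(X)$ need not even be a subsemigroup. The following lemma serves as a substitute.

\begin{lemma}\label{l:fin}
Let $X$ be periodic, chain-finite and nonsingular, let $x\in X$ and $e=\pi(x)$. Then the map $t\mapsto ete$ is finite-to-one on $xX^1$ and on $X^1x$.
\end{lemma}

\begin{proof}
We first show that the self-map $t\mapsto tx$ of $xX^1$ is finite-to-one. Let $B\subseteq xX^1$ be a nonempty fiber of this map and fix $a\in B$. Then $bs=as$ for all $b\in B$ and $s\in xX^1$. For $m\in\w$ put $B_m=a^mB\subseteq xX^1$, where $a^0=1$. Then
\begin{equation}\label{eq:B}
ss'=a^{m+1}s'\quad\text{for all }s,s'\in B_m.
\end{equation}
Let $a^n$ be idempotent. For $m=2n-1$ we have $a^{m+1}a^m=a^m$, so \eqref{eq:B} becomes $ss'=s'$. Hence $B_{2n-1}$ is a chain, and therefore finite.

If $B=B_0$ is infinite, then for some $m$ the set $B_m$ is infinite and $B_{m+1}=aB_m$ is finite. Choose an infinite $A\subseteq B_m$ such that $aA$ is a singleton. By \eqref{eq:B}, $AA=a^{m+1}A$ is a singleton, which is impossible. So $B$ is finite.

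The map $t\mapsto te$ is an iterate of $t\mapsto tx$. It is therefore finite-to-one on $xX^1$, and its values lie in $X^1x$. By symmetry, $t\mapsto et$ is finite-to-one on $X^1x$ and its values lie in $xX^1$. Composing these maps in both orders proves the lemma.
\end{proof}

\section{A sufficient condition for closedness}

\begin{lemma}\label{l:suff}
Let $X$ be a periodic, chain-finite, nonsingular discrete subsemigroup of $Y\in\Tone$. If all maximal subgroups of $X$ are closed in $Y$, then $X$ is closed in $Y$.
\end{lemma}

\begin{proof}
We may assume that $Y=\overline X$. Put
$$J=\{x\in X:xY\cup Yx\subseteq X\}.$$
We shall prove that $J$ is closed in $Y$ and then that $J=X$.

\begin{claim}\label{c:J}
An element $x\in X$ lies in $J$ if and only if $\pi(x)Y\pi(x)\subseteq X$. Moreover, $J$ is an ideal of $Y$.
\end{claim}

\begin{proof}
Let $e=\pi(x)$. If $x\in J$, then $eYe\subseteq xY\subseteq X$. Conversely, let $eYe\subseteq X$ and $y\in Y$. Take a neighborhood $U$ of $y$ with $eUe=\{eye\}$. For $u\in U\cap X$ the element $e(xu)e=x(eye)$ does not depend on $u$. By Lemma~\ref{l:fin} the set $x(U\cap X)$ is finite, so $xy\in X$. Symmetrically, $yx\in X$.

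If $x\in J$ and $y\in Y$, then $xy\in X$ and $\pi(xy)Y\pi(xy)\subseteq xY\subseteq X$. Hence $xy\in J$, and likewise $yx\in J$.
\end{proof}

\begin{claim}\label{c:orbit}
For all $x\in J$ and $y\in Y$ there is $m\in\IN$ such that $xy^{2M}=xy^M$ and $y^{2M}x=y^Mx$ for every positive multiple $M$ of $m$.
\end{claim}

\begin{proof}
Fix $y$, and call $t\in J$ {\em bad} if the set $\{ty^n:n\in\IN\}$ is infinite. By symmetry, it suffices to show that there are no bad elements.

If $t$ is bad, then so is $ty$. The idempotent $f=\pi(t)\in J$ is bad as well. Indeed, $ty^n\in X$ implies $ty^n=tu$ for some $u\in X$ close to $y^n$. So Lemma~\ref{l:fin} applies and shows that the elements $f(ty^n)f=t(fy^n)f$ form an infinite set.

Suppose that bad elements exist. Then we can choose a minimal idempotent $e$ among those for which $eX$ contains a bad element. The set
$$R=\{f\in E(X)\cap J:ef=f,\ fe=e\}$$
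is finite, because $ff'=fef'=f'$ for $f,f'\in R$. So there is $u\in X$ with $fu=fy$ for all $f\in R$.

Let $t\in eX$ be bad and $f=\pi(t)$. Then $ef=f$, and $g=fe$ is an idempotent with $g\le e$. The bad element $f=gf$ lies in $gX$, so $g=e$ by minimality. Thus $f\in R$ and $t=et=fet=ft=tf$. It follows that $ty=tfy=tfu=tu$. This is again a bad element of $eX$, so by induction $ty^n=tu^n$ for all $n$. Since $u$ has only finitely many powers, $t$ is not bad, a contradiction.
\end{proof}

\begin{claim}\label{c:closed}
The set $J$ is closed in $Y$.
\end{claim}

\begin{proof}
Suppose that $z\in\overline J\setminus J$. The points of $X$ are isolated, so $z\notin X$. Let $F$ be the set of idempotents $g\in J$ such that $gz^p=g=z^pg$ for some $p\in\IN$. For $t\in J$, Claim~\ref{c:orbit} gives $M$ such that $t'=z^Mtz^M$ satisfies $t'z^M=t'=z^Mt'$, and then $\pi(t')\in F$. So $F$ is nonempty. Choose a maximal element $f\in F$ and a power $y=z^p$ with $fy=f=yf$. By Lemma~\ref{l:root}, no power of $y$ lies in $X$.

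Consider the semigroup $S=\{x\in J:xf=f=fx\}$, in which $f$ is a zero. Clearly $Sy\cup yS\subseteq S$. We have $y\in\overline J$, and $fU=\{f\}=Uf$ for some neighborhood $U$ of $y$. Hence $y$ and all its powers lie in $\overline S$.

We show that
\begin{equation}\label{eq:nil}
\text{for every $x\in S$ we have $xy^n=f=y^nx$ for all sufficiently large $n$.}
\end{equation}
By Claim~\ref{c:orbit}, choose $m$ such that $x'=xy^m\in S$ satisfies $x'y^m=x'$. Since $y^m\in\overline S$, there is $t\in S$ with $x't=x'$. Choose a multiple $M$ of $m$ such that $t'=y^Mty^M\in S$ satisfies $t'y^M=t'=y^Mt'$. Then $\pi(t')\in F\cap S$, so $f\le\pi(t')$, and maximality gives $\pi(t')=f$. Since $x't'=x'$, we get $x'=x'\pi(t')=x'f=f$. Thus $xy^n=f$ for $n\ge m$. The other equality in \eqref{eq:nil} is symmetric.

Now we build distinct elements $a_0,a_1,\ldots\in S$ with $a_ia_j=f$ for all $i,j$. This last step follows the pattern of the constructions of singular sets in \cite[\S4]{BB} and \cite{BV}. Suppose that $a_i$ has been chosen for all $i<k$. By \eqref{eq:nil}, there is $N>k$ with $a_iy^N=f=y^Na_i$ for all $i<k$. Since $y^{3N+1}\ne f$ and $y\in\overline S$, some $u\in S$ satisfies $y^Nuy^{2N}\neq f$. By \eqref{eq:nil} again, there is a largest $j\ge2N$ with $y^Nuy^j\ne f$. The elements
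$$b_r=y^Nuy^{j-r}\qquad(0\le r<N)$$
are distinct, since $b_ry^r\ne f=b_ry^{r+1}$. Let $a_k$ be one of them that differs from all $a_i$ with $i<k$. Then $a_k\in y^NS\cap Sy^N$ and $a_ky^N=f$. Therefore $a_ia_k=a_ka_i=f$ for all $i\le k$.

The infinite set $\{a_k:k\in\w\}$ contradicts the nonsingularity of $X$.
\end{proof}

It remains to prove that $J=X$. Otherwise, by Claim~\ref{c:J}, there is a minimal idempotent $e\in E(X)$ with $eYe\not\subseteq X$. Let $x\in eXe$, so that $\pi(x)\le e$. If $\pi(x)<e$, then $x\in J$ by Claim~\ref{c:J}. If $\pi(x)=e$, then $x$ is invertible in the monoid $eXe$, so $x\in H_e$. Both $J$ and $H_e$ are closed, and hence
$$eYe\subseteq\overline{eXe}\subseteq J\cup H_e\subseteq X.$$
This contradicts the choice of $e$.
\end{proof}

\section{Central subgroups of $\Zero$-closed semigroups}\label{s:center}

As in \cite{BB,GCCS}, we shall adjoin a limit point of a central subgroup $H$ by means of characters. The new idea is to choose this point so that it acts with infinite order on all unbounded orbits of $H$ at once, and trivially on the bounded ones.

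\begin{lemma}\label{l:center}
The center of a $\Zero$-closed semigroup $X$ is group-bounded.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{t:BBZ}, $Z(X)$ then contains a countable unbounded torsion group $H$. Let $e$ be its identity, and put $H^{(m)}=\{h^m:h\in H\}$.

Let $\widehat H$ be the group of homomorphisms from $H$ to the circle group $\IT$. The quotient of $\widehat H$ by its torsion subgroup is torsion-free and has cardinality at most $\mathfrak c$. So it embeds in $\IT$, which contains a rational vector space of dimension $\mathfrak c$. Hence there is a homomorphism $s:\widehat H\to\IT$ whose kernel is exactly the torsion subgroup of $\widehat H$.

Give $G=H\times\IZ$ the weakest group topology in which all subgroups $H^{(m)}\times\IZ$, $m\in\IN$, are open and all characters
$$\tilde\chi(h,n)=\chi(h)s(\chi)^n\qquad(\chi\in\widehat H)$$
are continuous.

\begin{claim}\label{c:G}
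\textup{(a)} Every neighborhood of the identity of $G$ meets $H\times\{-1\}$.

\textup{(b)} If $L$ is a subgroup of $H$ and $H/L$ is unbounded, then $L\times\{0\}$ is closed in $G$.
\end{claim}

\begin{proof}
(a) Let $m\in\IN$ and $\chi_1,\dots,\chi_r\in\widehat H$. We need to show that the point $(s(\chi_i))_{i\le r}$ lies in the closure of the subgroup $\{(\chi_i(h))_{i\le r}:h\in H^{(m)}\}$ of $\IT^r$. By duality, it suffices to check that $s(\chi)=1$ whenever $\chi=\prod_i\chi_i^{k_i}$ is trivial on $H^{(m)}$. Such a character satisfies $\chi^m=1$, so it lies in the kernel of $s$.

(b) For $(h,n)\notin L\times\{0\}$ we find $\chi\in\widehat H$, trivial on $L$, with $\tilde\chi(h,n)\ne1$. For $n=0$ this is possible because characters separate the points of $H/L$. Let $n\neq0$. An unbounded abelian group has a character with infinite image \cite[Lemma 2.2]{GCCS}, so there is $\chi$ of infinite order that is trivial on $L$. Then $s(\chi)$ has infinite order, while $\chi(h)$ is a root of unity. Hence $\tilde\chi(h,n)\ne1$.
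\end{proof}

The group $H$ acts on the ideal $eX$ by multiplication. Let $L_w$ be the stabilizer of $w\in eX$, and put
$$W=\{w\in eX:H/L_w\text{ is unbounded}\},\qquad I=eX\setminus W.$$
Then $e\in W$, and $W$ is a union of orbits. Since $H$ is central, $L_w\subseteq L_{xw}\cap L_{wx}$ for all $x\in X$. So $I$ is an ideal of $X$.

Let $Y$ be the disjoint union of $X$ and $W\times\IN$. Define a surjection from the semigroup $X\times(\w,+)$ onto $Y$ by
$$(x,n)\mapsto[x,n]=\begin{cases}x&\text{if }n=0,\\ (ex,n)&\text{if $n\ge1$ and }ex\in W,\\ ex&\text{if $n\ge1$ and }ex\in I.\end{cases}$$
Two distinct pairs $(x,n)$ and $(x',n')$ have the same image exactly in the following cases:
\begin{itemize}
\item $ex=ex'$ and $n=n'\ge1$;
\item $ex=ex'\in I$ and both pairs lie in $(X\times\IN)\cup(eX\times\{0\})$.
\end{itemize}
Each case is preserved by multiplication on either side. So $[x,n][x',n']=[xx',n+n']$ is a well-defined associative operation on $Y$ extending that of $X$.

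For each orbit $Hw\subseteq W$, identify the set $\{[hw,n]:h\in H,\ n\in\w\}$ with a subset of the group $G/(L_w\times\{0\})$ in the obvious way. By Claim~\ref{c:G}(b), this countable topological group is Hausdorff, and hence zero-dimensional. Take the subspace topology and make the points of $Hw$ isolated; the result is still Hausdorff and zero-dimensional. Let $Y$ be the topological sum of these spaces and the discrete space $X\setminus W$. Then $X$ is discrete in $Y$. A neighborhood base at $[w,n]\in W\times\IN$ consists of the sets
$$B_V(w,n)=\{[hw,n+j]:(h,j)\in V,\ n+j\ge0\},$$
where $V$ runs over the neighborhoods of the identity of $G$.

We check that multiplication is continuous at a pair $([x,n],[x',n'])$. Here a point of $X$ is written with second coordinate $0$, and any other point with first coordinate in $W$. If $n=n'=0$, both points are isolated. Otherwise $w=xx'\in eX$. Take the singleton as a neighborhood of a point of $X$, and the set $B_V$ as a neighborhood of any other point. The product of the two neighborhoods is contained in
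$$\{[hw,n+n'+j]:(h,j)\in VV,\ n+n'+j\ge0\}.$$
If $w\in W$, this set is $B_{VV}(w,n+n')$. If $w\in I$, choose $m$ with $H^{(m)}\subseteq L_w$ and take $V=H^{(m)}\times\IZ$; then the set is $\{w\}=\{[w,n+n']\}$. Thus $Y\in\Zero$.

By Claim~\ref{c:G}(a), the point $[e,1]\in Y\setminus X$ lies in the closure of $H$. So $X$ is not $\Zero$-closed, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

The implication $(1)\Ra(2)$ follows from Lemma~\ref{l:group}, and $(3)\Ra(4)$ is obvious. Theorem~\ref{t:BBZ} and Lemma~\ref{l:center} give $(4)\Ra(5)$.
\smallskip

$(2)\Ra(3)$ Let a subsemigroup $S$ of $X$ be a discrete subsemigroup of $Y\in\C$. Then $S$ is periodic, chain-finite and nonsingular. Its maximal subgroups are $\C$-closed, hence closed in $Y$. By Lemma~\ref{l:suff}, $S$ is closed in $Y$.
\smallskip

$(3)\Ra(2)$ The subgroups of $X$ are $\C$-closed by assumption. Theorem~\ref{t:BBZ}, applied to monogenic subsemigroups, shows that $X$ is periodic. If $AA$ is a singleton, then $A$ generates a commutative subsemigroup, so $A$ is finite by the same theorem.

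Suppose that distinct elements $x_n$, $n\in\w$, form a chain. Color each pair $i<j$ according to which of $x_i,x_j$ equals $x_ix_j$ and which equals $x_jx_i$. Ramsey's theorem gives an infinite subchain that is commutative, or satisfies $xy=x$, or satisfies $xy=y$. This subchain is a subsemigroup, so it is $\C$-closed. The first case contradicts Theorem~\ref{t:BBZ}. In the other two cases the same formula defines a continuous associative operation on the one-point compactification of the subchain, which is again a contradiction. \qed

\section{Proof of Theorem~\ref{t:count}}\label{s:count}

Let $X$ be a countable semigroup. Let $F$ be the free product of $X$ and the free semigroup on one letter $\infty$. Its elements are the nonempty words $w=a_0\infty a_1\cdots\infty a_n$ with $n\in\w$ and $a_i\in X^1$. For a set $B$ we write $w[B]=a_0Ba_1\cdots Ba_n$. The semigroup $F$ is countable.

Suppose first that $X$ is not $\C$-closed. Then $X$ is dense and discrete in some $Y\in\Tone$ containing a point $y\notin X$. For $w\in F$ and $c\in X$, choose a neighborhood $U_{w,c}$ of $y$ such that $w[U_{w,c}]=\{c\}$ if $w[\{y\}]=\{c\}$, and $c\notin w[U_{w,c}]$ otherwise. Every finite intersection of these countably many neighborhoods has infinite trace on $X$. So there is an infinite set $A\subseteq X$ with all differences $A\setminus U_{w,c}$ finite. This set is tame.

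Conversely, let $A\subseteq X$ be tame. For $c\in X$ put
$$F_c=\{w\in F:w[B]=\{c\}\text{ for some cofinite }B\subseteq A\}.$$
These sets are pairwise disjoint, $c\in F_c$, and none of them contains $\infty$. Define a congruence on $F$ by declaring $w\approx w'$ if
$$uwu'\in F_c\ \Leftrightarrow\ uw'u'\in F_c\quad\text{for all }u,u'\in F^1\text{ and }c\in X.$$
Let $q:F\to Y=F/{\approx}$ be the quotient map. If $w\in F_c$, then $(uwu')[B]=(ucu')[B]$ for all sufficiently small cofinite $B\subseteq A$. It follows that $F_c$ is exactly the class of $c$. So we may regard $X$ as a subsemigroup of $Y$, and $q(\infty)\notin X$.

Let $\sigma$ be the topology on $Y$ generated by the sets $\{y\in Y:uyu'=c\}$, where $u,u'\in Y^1$ and $c\in X$, and by their complements. By the definition of $\approx$, it is Hausdorff. The points of $X$ are $\sigma$-isolated.

Let $K=A\cup\{\infty\}\subseteq F$ be the one-point compactification of the discrete space $A$. Each $w=a_0\infty\cdots\infty a_n\in F$ defines a map on the $n$-th Cartesian power of $K$,
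$$\hat w(k_1,\dots,k_n)=q(a_0k_1a_1\cdots k_na_n).$$

\begin{claim}
Every map $\hat w$ is $\sigma$-continuous.
\end{claim}

\begin{proof}
Multiplying $\hat w$ on both sides by elements of $Y^1$ gives a map of the same kind with some coordinates fixed at $\infty$. So it suffices to show that $\hat w^{-1}(c)$ is clopen for all $w\in F$ and $c\in X$. Fix $(k_1,\dots,k_n)$ and put $v=a_0k_1\cdots k_na_n\in F$. By tameness there is a cofinite $B\subseteq A$ with $v[B]=\{c\}$ or $c\notin v[B]$. Consider the neighborhood of $(k_1,\dots,k_n)$ in which the coordinates $k_i\in A$ stay fixed and the others range over $B\cup\{\infty\}$. Each of its points gives a word $v'$ with $v'[B]\subseteq v[B]$. So all these words lie in $F_c$ in the first case, and none of them does in the second.
\end{proof}

The images $K_w$ of the maps $\hat w$ form a countable cover of $Y$ by $\sigma$-compact Hausdorff subspaces, each of which is itself compact. Let $\tau\supseteq\sigma$ consist of the sets whose trace on each $K_w$ is relatively $\sigma$-open. (Inductive limit topologies are used in the same way for groups in \cite{PZ}.) Then $(Y,\tau)$ is a Hausdorff $k_\w$-space. We use two standard properties of such spaces \cite{FT}: they are normal, and the topology of $Y\times Y$ is determined by the compact sets $K_w\times K_{w'}$.

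The multiplication $K_w\times K_{w'}\to K_{ww'}$ is continuous, because its composition with the quotient map $\hat w\times\hat w'$ of compact Hausdorff spaces is $\widehat{ww'}$. Therefore $(Y,\tau)$ is a topological semigroup. Being countable and normal, it is zero-dimensional. It contains $X$ as a discrete subsemigroup, and $q(\infty)\in\overline A\setminus X$. So $X$ is not $\Zero$-closed, and hence not $\C$-closed. \qed

\section{Proof of Theorem~\ref{t:ideal}}\label{s:ideal}

Let $M$ be a monoid with a zero $0\ne1$. Let $G$ be the group of finite subsets of $M$ under symmetric difference, written additively. Define an injective map $\phi:M\to G$ by $\phi(0)=\emptyset$ and $\phi(m)=\{m\}$ for $m\neq0$. Let $K(M)=M\times G\times M$ be the Rees matrix semigroup with multiplication
$$(a,g,b)(a',g',b')=(a,\ g+\phi(ba')+g',\ b').$$
Its subgroup $G_0=\{0\}\times G\times\{0\}$ is isomorphic to $G$, and so is $\Tone$-closed by Lemma~\ref{l:group}.

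\begin{lemma}\label{l:K}
The semigroup $K(M)$ is $\Tone$-closed.
\end{lemma}

\begin{proof}
Let $K(M)$ be dense and discrete in $Y\in\Tone$. For $i,j\in\{0,1\}\subseteq M$ consider the shift $\theta_{ij}(y)=(0,\emptyset,i)\,y\,(j,\emptyset,0)$ of $Y$. We have
$$\theta_{ij}(a,g,b)=(0,\ \phi(ia)+g+\phi(bj),\ 0)\in G_0.$$
The values of $\theta_{00},\theta_{10},\theta_{01}$ determine $g$, $a$ and $b$. Since $G_0$ is closed, each $\theta_{ij}$ maps $Y$ into $G_0$ and is therefore locally constant. So every point of $Y$ has a neighborhood containing only one point of $K(M)$. Hence $Y=K(M)$.
\end{proof}

Now let $M$ be countably infinite. As a Rees matrix semigroup over a group, $K(M)$ has no proper nonempty ideals. By Lemma~\ref{l:K}, it is ideally $\Tone$-closed. The projection $(a,g,b)\mapsto a$ is a homomorphism onto an infinite semigroup of left zeros, which is not $\Zero$-closed, as we saw in Section~\ref{s:main}. This proves Theorem~\ref{t:ideal}. \qed

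\section{Proof of Theorem~\ref{t:ex}}\label{s:ex}

We first solve the analogous problem for algebras with many binary operations, and then encode these algebras in semigroups.

\begin{lemma}\label{l:alg}
For $i\in\{1,2\}$ there are a $T_i$-space $Q_i$, a countable dense discrete subspace $D\ne Q_i$, and a family of $\mathfrak c$ continuous binary operations on $Q_i$ preserving $D$, with the following property. Let $B$ be a Hausdorff space, assumed regular if $i=2$, that contains $D$ as a dense discrete subspace. If the restrictions of all the operations to $D$ extend to continuous operations on $B$, then $B=D$.
\end{lemma}

\begin{proof}
Let $\Delta=\{(n,j)\in\w\times\w:n\le j\}$. Call a subset of $\Delta$ {\em thin} if it has finite intersection with each row $\Delta\cap(\{n\}\times\w)$. Fix a family $\A$ of infinite thin sets that is maximal subject to having pairwise finite intersections.

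Let $D$ consist of distinct points $a_\delta,b_\delta,c_\delta$ for $\delta\in\Delta$, and put $Q_i=D\sqcup\{\alpha,\gamma\}\sqcup\A$. The points of $D$ are isolated. The basic neighborhoods of $\alpha$ and $\gamma$ are
$$\{\alpha\}\cup\{a_\delta:\delta\in\Delta\setminus T\}\quad\text{and}\quad\{\gamma\}\cup\{c_\delta:\delta\in\Delta\setminus T\},\qquad T\text{ thin}.$$
The basic neighborhoods of $P\in\A$ are
$$\{P\}\cup\{b_\delta:\delta\in P\setminus T\}\cup\{a_\delta:\delta\in P_i\setminus T\},\qquad T\text{ finite},$$
where $P_1=\Delta$ and $P_2=P$. Then $Q_1$ is a $T_1$-space and $Q_2$ is Hausdorff. Every non-isolated point is the limit of a sequence in $D$.

Define $\hgt:Q_i\to\w+1$ by sending $a_{(n,j)},b_{(n,j)},c_{(n,j)}$ to $j$ and all non-isolated points to $\w$. This map is finite-to-one on $D$, and hence continuous.

The operations are of two kinds. First, let $p,q:\w\to D$ be sequences converging to the same non-isolated point $t$. Put $p(\w)=q(\w)=t$ and
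$$f_{t,p,q}(z,z')=\begin{cases}p(\hgt\,z)&\text{if }\hgt\,z\le\hgt\,z',\\ q(\hgt\,z)&\text{otherwise}.\end{cases}$$
This operation is continuous. Indeed, it is locally constant where $z\in D$, and it tends to $t$ as $\hgt\,z$ tends to $\w$. There are $\mathfrak c$ such operations.

Second, fix distinct $d_0,d_1\in D$. Let $\beta(z,z')=d_1$ on the open set $C=\{(c_\delta,b_\delta):\delta\in\Delta\}$ and $\beta(z,z')=d_0$ elsewhere. (This imitates the classical proof that a product of sequential fans need not be a $k$-space; compare \cite{Gr}.) A pair with a coordinate in $D$ has a neighborhood containing at most one point of $C$. So an accumulation point of $C$ must have the form $(\gamma,P)$ with $P\in\A$. But taking $T=P$ in the neighborhood of $\gamma$ separates such a pair from $C$. Thus $C$ is closed and $\beta$ is continuous.

Now let $B$ be as in the statement, and keep the same names for the extended operations. Suppose that $y\in B\setminus D$, and choose a free ultrafilter $\U$ on $D$ converging to $y$.

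\begin{claim}\label{c:hat}
For every non-isolated $t\in Q_i$ there is $\hat t\in B$ such that each sequence in $D$ that converges to $t$ in $Q_i$ converges to $\hat t$ in $B$.
\end{claim}

\begin{proof}
For a sequence $p$ converging to $t$, the limit $\hat p=\lim_{d\to\U}p(\hgt\,d)$ exists in $B$, since it equals $f_{t,p,p}(y,y)$. Let $q$ be another such sequence and $f=f_{t,p,q}$. Since $\hgt$ is finite-to-one on $D$, for all $d,d'\in D$ we have
$$f(d,y)=p(\hgt\,d)\quad\text{and}\quad f(y,d')=\hat q.$$
Passing to the limit along $\U$ in both equalities gives $\hat p=f(y,y)=\hat q$. Call this common value $\hat t$. If $p$ did not converge to $\hat t$ in $B$, some subsequence $q$ of $p$ would avoid an open neighborhood of $\hat t$. This contradicts $\hat q=\hat t$.
\end{proof}

We have $\beta(c_\delta,a_{\delta'})=d_0$ for all $\delta,\delta'$, so $\beta(\hat\gamma,\hat\alpha)=d_0$. Choose open sets $O_\gamma\ni\hat\gamma$ and $O_\alpha\ni\hat\alpha$ in $B$ with $\beta[O_\gamma\times O_\alpha]=\{d_0\}$. Let $V\subseteq O_\alpha$ be an open neighborhood of $\hat\alpha$, with $\overline V\subseteq O_\alpha$ if $i=2$. By Claim~\ref{c:hat}, the set $\{\delta:a_\delta\in V,\ c_\delta\in O_\gamma\}$ is cofinite in every row, so it contains an infinite thin set. By maximality, this thin set has infinite intersection $N$ with some $P\in\A$.

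We claim that $\hat P\in O_\alpha$. If $i=1$, the sequence $(a_{(0,j)})_{j\in\w}$ converges to both $\alpha$ and $P$, so $\hat P=\hat\alpha$. If $i=2$, the points $a_\delta\in V$, $\delta\in N$, converge to $\hat P$, so $\hat P\in\overline V\subseteq O_\alpha$.

The points $b_\delta$, $\delta\in N$, also converge to $\hat P$. Hence $(c_\delta,b_\delta)\in O_\gamma\times O_\alpha$ for some $\delta\in N$. This is impossible because $\beta(c_\delta,b_\delta)=d_1$.
\end{proof}

\begin{lemma}\label{l:code}
Let $i\in\{1,2\}$, let $Q$ be a $T_i$-space with a countable dense discrete subspace $D\neq Q$, and let $(f_\lambda)_{\lambda\in\Lambda}$, $|\Lambda|=\mathfrak c$, be continuous binary operations on $Q$ preserving $D$. Then there is a semigroup $X\supseteq D$ of cardinality $\mathfrak c$ such that
\begin{enumerate}
\item $X$ is not $\mathsf{T}_{\!i}\mathsf S$-closed;
\item if $X$ is a non-closed discrete subsemigroup of $Y\in\Tone$, then the closure $B$ of $D$ in $Y$ differs from $D$, and the restriction of each $f_\lambda$ to $D$ extends to a continuous operation on $B$.
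\end{enumerate}
\end{lemma}

\begin{proof}
Fix a surjection $\nu:\IN\to\IN$ with infinite fibers. Consider words over the alphabet $Q\sqcup\Lambda\sqcup\{\mathsf l_k,\mathsf r_k:k\in\IN\}$. We call $\mathsf l_k$ and $\mathsf r_k$ the {\em brackets of index $k$}. Define rewriting rules by recursion on their level.
\begin{itemize}
\item The rules of level $0$ are $zz'\lambda\to f_\lambda(z,z')$, for $z,z'\in Q$ and $\lambda\in\Lambda$.
\item The rules of level $k\ge1$ are $\mathsf l_kw\mathsf r_k\to z$. Here $w$ contains no bracket of index $\ge k$ and no left-hand side of a rule of lower level, $w$ has at least $\nu(k)$ letters from $Q$, and $z$ is the $\nu(k)$-th of these letters.
\end{itemize}

Every rule shortens words. Moreover, two distinct occurrences of left-hand sides in a word never overlap. For two occurrences of level $0$ this is clear. For two of level $k\ge1$, it holds because brackets of index $k$ occur only at their ends. An occurrence of level $j<k$ contains no bracket of index $k$, so if it overlapped $\mathsf l_kw\mathsf r_k$ it would lie inside $w$, which is forbidden.

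By Newman's lemma (see \cite{BO}), every word therefore reduces to a unique irreducible word. The irreducible words form a monoid $S(Q)$ under concatenation followed by reduction. Those whose $Q$-letters lie in $D$ form a submonoid $S(D)\supseteq D$.

The same construction for a one-point algebra $\{*\}$ gives a monoid $S(\{*\})$. The {\em skeleton} $\sk(w)$ of a word $w$ is obtained by replacing each $Q$-letter with $*$. By induction on the level, whether a word is a left-hand side depends only on its skeleton. Hence $\sk:S(Q)\to S(\{*\})$ is a homomorphism. Its fiber over $m$ is the Cartesian power $Q^{n(m)}$, where $n(m)$ is the number of letters $*$ in $m$.

Give $S(Q)$ the topology of the sum of these powers. The product of two words can be reduced by a sequence of steps that depends only on their skeletons, and each step applies some $f_\lambda$ or selects a coordinate. So $S(Q)$ is a $T_i$ topological monoid, in which $S(D)$ is discrete and not closed.

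Let $M$ be $S(\{*\})$ with a zero adjoined, and let $K(M)$ be the discrete semigroup from Section~\ref{s:ideal}. On the topological sum $S(Q)\sqcup K(M)$ extend the two multiplications by
$$w\cdot(a,g,b)=(\sk(w)a,g,b),\qquad(a,g,b)\cdot w=(a,g,b\,\sk(w)).$$
This operation is associative, because $\sk$ is a homomorphism and $\phi\big((b\,\sk(w))a'\big)=\phi\big(b(\sk(w)a')\big)$. It is continuous, because $\sk$ is locally constant. The subsemigroup
$$X=S(D)\sqcup K(M)$$
has cardinality $\mathfrak c$, is discrete, and is not closed. This proves (1).

For (2), we may assume that $X$ is dense in $Y$. The continuous map $(z,z')\mapsto zz'\lambda$ agrees with $f_\lambda$ on $D\times D$, so it restricts to a continuous operation on $B=\overline D$. It remains to show that $B\ne D$.

Take $y\in Y\setminus X$. By Lemma~\ref{l:K}, $y\in\overline{S(D)}$. The shift $\theta(t)=(0,\emptyset,1)\,t\,(1,\emptyset,0)$ sends each $w\in S(D)$ to the point $(0,\phi(\sk(w)),0)$ of the closed set $G_0$. So $\theta(y)\in G_0$, and $\theta$ is constant on a neighborhood $U$ of $y$. As $\phi$ is injective, all words in $U\cap S(D)$ have the same skeleton $m$.

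For each $r\in\{1,\dots,n(m)\}$ choose $k$ with $\nu(k)=r$ that exceeds all indices of brackets in $m$. The shift $\rho_r(t)=\mathsf l_k\,t\,\mathsf r_k$ sends each word in $U\cap S(D)$ to its $r$-th letter from $D$. Hence $\rho_r(y)\in B$. If $B=D$, then all the shifts $\rho_r$ are constant on some neighborhood $U'\subseteq U$ of $y$. Then $U'\cap S(D)$ is a singleton, which contradicts $y\in\overline{S(D)}\setminus S(D)$.
\end{proof}

To finish the proof of Theorem~\ref{t:ex}, let $X_i$ be the semigroup that Lemma~\ref{l:code} assigns to the space $Q_i$ and the operations of Lemma~\ref{l:alg}. Then $X_i$ is not $\mathsf T_{\!i}\mathsf S$-closed. Suppose that $X_i$ is a non-closed discrete subsemigroup of a Hausdorff topological semigroup $Y$, which is regular if $i=2$. The subspace $B$ from Lemma~\ref{l:code}(2) inherits these separation properties, and this contradicts Lemma~\ref{l:alg}. \qed

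\section{Some open problems}

Conditions (1)--(3) of Theorem~\ref{t:main} would be equivalent for all semigroups if the first question below had a positive answer. The second concerns the gap between Theorems~\ref{t:count} and \ref{t:ex}.

\begin{question}
Must a periodic group be bounded if all its subgroups are $\C$-closed?
\end{question}

\begin{question}
Is there, in ZFC, a $\Zero$-closed semigroup of cardinality $\aleph_1$ that is not $\Haus$-closed?
\end{question}

\end{document}
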